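\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,url}

\def\qed{\hfill\ \rule{2mm}{2mm}}
\def\rank{{\rm rank}}
\def\Aut{{\rm Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{oques}[theorem]{Open Question}

\begin{document}

\title{Reductions of Order Reconstruction to Height 1 and to Graphs,
and Reconstruction of Graded Ordered Sets of Width 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Reconstruction Conjecture for graded ordered sets is
equivalent to its special case of height $1$. We also prove that the
Kelly--Ulam Conjecture for graphs implies the reconstructibility of all
ordered sets outside two explicit families, and in particular of all
ordered sets without irreducible points. Finally, without any unproved
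hypothesis, we reconstruct every graded ordered set that has at most
four elements of each rank.
\end{abstract}

\noindent
{\bf AMS subject classification (2020):} 06A07, 05C60\\
{\bf Key words:} Reconstruction, ordered set, graded ordered set,
comparability graph, marked card, width

\section{Introduction}

All ordered sets and graphs in this paper are finite. The {\bf cards} of
an ordered set $P$ are the subsets $P\setminus\{x\}$, taken up to
isomorphism, and their multiset is the {\bf deck} of $P$. We call $P$
{\bf reconstructible} iff every ordered set with the same deck is
isomorphic to $P$, and we call a parameter reconstructible iff it is
determined by the deck. The same language applies to graphs.

\begin{oques}
Is every ordered set with at least $4$ elements reconstructible?
\end{oques}

The {\bf Reconstruction Conjecture} for ordered sets says that it is.
The {\bf Kelly--Ulam Conjecture} is the corresponding statement for
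graphs with at least $3$ vertices. See \cite{Rampon,Schbook} for surveys.

Two test cases are singled out in \cite{Schbook}: width $3$ and height
$1$. Width $3$ was recently settled by Cintioli \cite{Cintioli}, who
builds on Schr\"oder's reconstruction of the ranks of the nonextremal
cards \cite{Schranks}. Height $1$ remains open. At the end of
\cite{Schranks}, it is proposed to reduce order reconstruction to
Ramachandran's conjecture for digraphs \cite{Rama}. We aim for reductions
to more basic statements, namely, to height $1$ and to the Kelly--Ulam
Conjecture itself.

We write $\rank(x)$ for the length of a longest chain with top $x$. The
{\bf dual rank} is defined dually, and the largest rank is the
{\bf height}. An ordered set is {\bf graded} iff all its maximal chains
have the same length. A point with exactly one lower cover or exactly one
upper cover is {\bf irreducible}, and a {\bf core} is an ordered set
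without irreducible points. The {\bf comparability graph} $G(P)$ joins
any two distinct comparable points. The {\bf ideal} of $x$ is
$\downarrow x=\{p:p\leq x\}$. We say $P$ has an {\bf ideal gap} iff there
is a $k\geq1$ such that no ideal has exactly $k+1$ elements, but some
ideal has more. We let $V$ be the $3$-element ordered set with one point
below two incomparable points, and $\Lambda$ is its dual. The canonical
decomposition into maximal order-autonomous subsets and its index set are
recalled in Section \ref{known}.

Our results are the following three theorems.

\begin{theorem}
\label{heightone}
All graded ordered sets with at least $4$ elements are reconstructible
iff all ordered sets of height $1$ with at least $4$ elements are
reconstructible. Both statements hold if the Kelly--Ulam Conjecture holds
for bipartite graphs.
\end{theorem}

\begin{theorem}
\label{graphs}
Assume that the Kelly--Ulam Conjecture holds for comparability graphs.
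Let $P$ and $Q$ be nonisomorphic ordered sets with at least $4$ elements
and equal decks. Then at least one of the following holds.
\begin{enumerate}
\item
\label{graphs1}
Each of $V$ and $\Lambda$ is isomorphic to a maximal order-autonomous
subset of $P$.
\item
\label{graphs2}
Up to isomorphism, $Q$ arises from $P$ by reversing the order of the
index set, and neither $P$ nor its dual has an ideal gap.
\end{enumerate}
In particular, under this assumption, an ordered set with at least $4$
elements is reconstructible if none of its points has exactly one lower
cover. This includes all cores with at least $4$ elements.
\end{theorem}

\begin{theorem}
\label{four}
Let $P$ be a graded ordered set with at least $4$ elements that has at
most $4$ elements of each rank. Then $P$ is reconstructible.
\end{theorem}

Theorem \ref{four} covers all graded ordered sets of width $4$. It also
covers sets of arbitrarily large width: To two chains $a_0<\cdots<a_h$
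and $b_0<\cdots<b_h$, add points $c_i$ with $b_{i-1}<c_i<a_{i+1}$ for
$0<i<h$. Theorem \ref{window} gives a local version in which only a
stretch of consecutive ranks is restricted.

These results fall short of the full conjecture. We could not exclude the
two alternatives in Theorem \ref{graphs}, and Theorem \ref{four} says
nothing about ordered sets of width $4$ that are not graded.

The closest earlier work is as follows. By Gallai's theorem
\cite{Gallai}, the comparability graph determines an indecomposable
ordered set up to duality, so the difficulty in Theorem \ref{graphs} lies
in recovering the orientation. Ille and Rampon \cite{IlleRampon} treat
two orders with the same comparability graph on the same points, with
isomorphic cards at each point. Graph reconstruction does not provide
such a pointwise correspondence. The passage from colored to uncolored
reconstruction is, to our knowledge, due to Taylor \cite{Taylor}, and we
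prove the version we need in Lemma \ref{markers}. Weinstein
\cite{Weinstein} reconstructed the colored graphs in which each color
occurs at most three times. For four points, the compatibility principle
behind \cite{Cintioli} fails, as is noted there. We count automorphisms
instead, with the help of a form of the edge reconstruction argument of
Lov\'asz \cite{Lovasz} and Nash-Williams \cite{NW}.

Section \ref{marked} shows that the ranks can be marked on all cards of a
graded ordered set. This leads to Theorem \ref{heightone} in Section
\ref{sechone}. Theorem \ref{graphs} is proved in Section \ref{secgraphs},
and Theorem \ref{four} is proved in Sections \ref{onerank} and
\ref{counting}.

\section{Known Results}
\label{known}

An ordered set $P$ is {\bf connected} iff $G(P)$ is connected, and it is
{\bf coconnected} iff it is not a linear sum of two nonempty sets. A
nonempty $A\subseteq P$ is {\bf order-autonomous} iff every point outside
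$A$ is above all of $A$, below all of $A$, or incomparable to all of $A$.
We call $A$ a {\bf maximal order-autonomous subset} iff it is maximal
among the order-autonomous proper subsets. For connected and coconnected
$P$ with more than one element, these subsets form a partition
$\{P_t:t\in T\}$, the {\bf canonical decomposition}. The {\bf index set}
$T$ inherits an order from $P$. It is connected, it has at least $4$
elements, and it is {\bf indecomposable}, that is, its order-autonomous
proper subsets are singletons. Conversely, replacing the points of such a
$T$ with nonempty ordered sets gives a connected and coconnected ordered
set with this canonical decomposition.

\begin{lem}
\label{facts}
The following hold for ordered sets with at least $4$ elements.
\begin{enumerate}
\item
\label{fkelly}
(See Lemma 4.1 in \cite{KR}.) The number of copies of any smaller ordered
set is reconstructible.
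\item
\label{fconn}
(See Theorems 4.3 and 4.7 in \cite{KR}.) An ordered set that is not
connected or not coconnected is reconstructible.
\item
\label{fideal}
(See Proposition 4.3 in \cite{Schneigh}.) The multiset of the isomorphism
types of the ideals is reconstructible.
\item
\label{franks}
(See Theorem 1.2 in \cite{Schranks}.) For connected ordered sets and each
$r>0$, the multiset of the cards whose removed point is nonmaximal of
rank $r$ is reconstructible. So is the multiset of the cards whose
removed point is minimal or maximal.
\item
\label{fauton}
(See Theorems 1.8 and 7.1 in \cite{Schset}, and Lemma 2.1 in
\cite{Schranks}.) For connected and coconnected ordered sets, the
multiset of the isomorphism types of the maximal order-autonomous subsets
is reconstructible.
\item
\label{fsmall}
(See Section 5 of \cite{McKay}.) Ordered sets with at most $13$ elements
are reconstructible.
\qed
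\end{enumerate}
\end{lem}

\begin{lem}
\label{gallai}
(See \cite{Gallai,Kelly}.) Let $P$ and $Q$ be connected and coconnected,
with canonical decompositions $\{P_t:t\in T\}$ and $\{Q_u:u\in T'\}$, and
let $\Phi:G(P)\to G(Q)$ be a graph isomorphism. Then there is a map
$\varphi:T\to T'$ with $\Phi[P_t]=Q_{\varphi(t)}$ for all $t$, and
$\varphi$ is an isomorphism or a dual isomorphism.
\qed
\end{lem}

A {\bf counterexample} is a pair $(P,Q)$ of nonisomorphic ordered sets
with at least $4$ elements and equal decks. By part \ref{fconn} of Lemma
\ref{facts}, both sets are then connected and coconnected. A
{\bf matching} from $P$ to $Q$ is a bijection $x\mapsto x'$ together with
isomorphisms $\Psi_x:P\setminus\{x\}\to Q\setminus\{x'\}$. Two ordered
sets have equal decks iff there is a matching between them.

\section{Marked Cards of Graded Ordered Sets}
\label{marked}

Throughout this section, $(P,Q)$ is a counterexample, $P$ is graded of
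height $h$, and $w_j$ is the number of elements of rank $j$ in $P$.

\begin{lem}
\label{recog}
$Q$ is graded of height $h$, and it has $w_j$ elements of rank $j$ for
each $j$.
\end{lem}

{\bf Proof.}
For an ordered set $Y$, let $c_j(Y)$ be the number of chains of length
$j$ in $Y$ whose elements are comparable to all elements of $Y$. By
inclusion-exclusion over the points that extend a chain, $P$ has
$\sum_{Y\subseteq P}(-1)^{|Y|-j-1}c_j(Y)$ maximal chains of length $j$.
Because $P$ is coconnected, $c_j(P)=0$. The same holds for $Q$, so, by
part \ref{fkelly} of Lemma \ref{facts}, the two sums agree. The rank of a
point is the height of its ideal, so the second claim follows from part
\ref{fideal} of Lemma \ref{facts}.
\qed

\begin{lem}
\label{formula}
Let $x\in P$ have rank $k$. For $p\in P\setminus\{x\}$, let $r(p)$ and
$d(p)$ be the rank and the dual rank of $p$ in $P\setminus\{x\}$. Then
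$r(p)+d(p)\in\{h-1,h\}$, and the value is $h-1$ iff every maximal chain
of $P$ through $p$ contains $x$. Moreover,
$$
\rank_P(p)=
\begin{cases}
r(p)+1&\text{if $r(p)+d(p)=h-1$ and $r(p)\geq k$,}\\
r(p)&\text{otherwise.}
\end{cases}
$$
\end{lem}

{\bf Proof.}
The sum $r(p)+d(p)$ is the length of a longest chain through $p$ in the
card, which gives the first claim. If the sum is $h$, then neither the
rank nor the dual rank of $p$ has dropped. If it is $h-1$, then either
$x<p$ and $r(p)=\rank_P(p)-1\geq k$, or $x>p$ and $r(p)=\rank_P(p)<k$.
\qed

\vspace{.1in}

Thus an isomorphism between cards preserves the original ranks whenever
the removed points have equal ranks. After part \ref{franks} of Lemma
\ref{facts}, it remains to separate the minimal from the maximal points.

\begin{lem}
\label{tall}
Let $h\geq2$, let $x\in P$ be minimal, and let $x'\in Q$ be maximal. Then
$P\setminus\{x\}$ is not isomorphic to $Q\setminus\{x'\}$.
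\end{lem}

{\bf Proof.}
Suppose otherwise, and identify the two cards with one set $K$. Let
$A:=\{p\in K:r(p)+d(p)=h-1\}$, and let $n_j$ be the number of $p\in A$
with $r(p)=j$. By Lemma \ref{formula}, the points of $A$ have rank
$r(p)+1$ in $P$ and rank $r(p)$ in $Q$, whereas the other points of $K$
have equal ranks in $P$ and in $Q$. Comparing the sizes of the ranks
gives $n_0=1$ and $n_j=n_{j-1}$ for $0<j<h$. Hence $A$ has exactly one
element $a_j$ of each $P$-rank $j\in\{1,\ldots,h\}$.

Let $q<p$ in $K$ with $q\notin A$. Some maximal chain of $P$ through $q$
avoids $x$. Because $x$ is minimal, we can reroute this chain above $q$
through $p$ and still avoid $x$. Thus $p\notin A$. The dual argument in
$Q$ shows that $p\notin A$ implies $q\notin A$. So no point of $A$ is
comparable to a point of $K\setminus A$. Consequently $x<a_1<\cdots<a_h$,
and, in $P$, no $a_j$ is comparable to a point outside this chain.

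By part \ref{franks} of Lemma \ref{facts}, there are a $y\in Q$ of rank
$1$ and an isomorphism $\Psi:P\setminus\{a_1\}\to Q\setminus\{y\}$. By
Lemma \ref{formula}, $\Psi$ preserves the original ranks. The point
$\Psi(a_2)$ has rank $2$ in $Q$, but its only strict lower bound on the
card is $\Psi(x)$. Therefore $\Psi(x)<y<\Psi(a_2)$. The sets $P$ and $Q$
have equally many comparable pairs, so $y$, like $a_1$, is comparable to
exactly $h$ other points. These must be
$\Psi(x),\Psi(a_2),\ldots,\Psi(a_h)$. Now $a_1\mapsto y$ extends $\Psi$
to an isomorphism from $P$ to $Q$, a contradiction.
\qed

\begin{lem}
\label{flat}
Let $h=1$. Every ordered set $K$ arises as often by removing a minimal
point from $P$ as by removing a minimal point from $Q$.
\end{lem}

{\bf Proof.}
Let $K=P\setminus\{x\}$ have $k$ isolated points. The number of its
nonisolated minimal points is $w_0-1$ if $x$ is minimal, and it is
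$w_0-k$ if $x$ is maximal. So, for $k\not=1$, the card determines the
rank of $x$.

Now let $k=1$, and let $R$ consist of the nonisolated points of $K$.
Every copy of $R$ in $P$ omits one minimal point $u$ and one maximal
point $v$. Either $v$ is the only isolated point of $P\setminus\{u\}$, or
this card has no isolated points. The copies of the first kind correspond
bijectively to the minimal $u$ with $P\setminus\{u\}\cong K$. The copies
of the second kind can be counted on the cards without isolated points
whose removed point is minimal, and these cards were identified above.
The total number of copies of $R$ is reconstructible, and hence so is the
number of copies of the first kind.
\qed

\begin{prop}
\label{markedranks}
There is a matching from $P$ to $Q$ such that, for every $x$, the points
$x$ and $x'$ have equal ranks and $\Psi_x$ preserves the original ranks.
\end{prop}

{\bf Proof.}
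For $h=1$, Lemma \ref{flat} gives a matching with $\rank(x)=\rank(x')$.
For $h\geq2$, we obtain one from part \ref{franks} of Lemma \ref{facts}
and from Lemma \ref{tall}, applied to $(P,Q)$ and to $(Q,P)$. Now use
Lemma \ref{formula}.
\qed

\section{Proof of Theorem \ref{heightone}}
\label{sechone}

Colors can be encoded by new points. It suffices to add these points one
at a time.

\begin{lem}
\label{markers}
Let $P$ and $Q$ be ordered sets with colored points, and assume there is
a matching in which every $\Psi_x$ preserves colors. Let $P+Z$ and $Q+Z$
be extensions by the same ordered set $Z$ of new points. Assume that, in
both extensions, the relation between $z\in Z$ and an old point $p$ is
given by one rule that depends only on $z$ and on the color of $p$. For
$Y\subseteq Z$, let $P+Y$ and $Q+Y$ be the induced ordered subsets.
\begin{enumerate}
\item
If all $P+Y$ are reconstructible, then $P+Z\cong Q+Z$.
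\item
If all $G(P+Y)$ are reconstructible, then $G(P+Z)\cong G(Q+Z)$.
\end{enumerate}
\end{lem}

{\bf Proof.}
We prove $P+Y\cong Q+Y$ by induction on $|Y|$. For $x\in P$, extending
$\Psi_x$ by the identity on $Y$ shows that the cards at $x$ and at $x'$
are isomorphic. For $y\in Y$, the two cards at $y$ are isomorphic by the
induction hypothesis. Hence the decks are equal, and $P+Y\cong Q+Y$. The
proof for the comparability graphs is the same.
\qed

\vspace{.1in}

{\bf Proof of Theorem \ref{heightone}.}
An ordered set of height $1$ is disconnected or graded, so the graded
case implies the case of height $1$.

Conversely, assume that the ordered sets of height $1$ are
reconstructible, or that the bipartite graphs are. Suppose $(P,Q)$ is a
counterexample with $P$ graded, and let $n:=|P|$. Define an ordered set
$H(P)$ of height $1$ on the points of $P$ by letting $p<q$ iff
$\rank_P(p)$ is even and one of $p,q$ covers the other in $P$. Color each
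point with its rank in $P$, and define $H(Q)$ in the same way. In a
graded ordered set, the covering pairs are the comparable pairs whose
ranks differ by $1$. Hence the matching from Proposition
\ref{markedranks} is a color-preserving matching from $H(P)$ to $H(Q)$.

For each rank $j$, add a point $z_j$ that is comparable exactly to the
points of color $j$ and to $(j+1)(n+1)$ new leaves of its own. We place
$z_j$ above these points if $j$ is even and below them if $j$ is odd. The
extensions have height $1$. Under either assumption, Lemma \ref{markers}
gives an isomorphism between their comparability graphs.

In these graphs, the old points have degrees between $2$ and $n$, the
leaves have degree $1$, and the degree of $z_j$ lies between $(j+1)(n+1)$
and $(j+1)(n+1)+n$. So the isomorphism fixes every $z_j$ and maps $P$
onto $Q$, preserving ranks and covering pairs. Thus $P\cong Q$, a
contradiction.
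\qed

\section{Proof of Theorem \ref{graphs}}
\label{secgraphs}

The comparability graph does not show how the maximal order-autonomous
subsets are oriented, nor how the index set is oriented. The next two
lemmas deal with the first ambiguity. Arguments like that for Lemma
\ref{closed} occur in \cite{BGW,Schset}.

\begin{lem}
\label{closed}
Let $(P,Q)$ be a counterexample and let $A$ be a maximal order-autonomous
subset of $P$. Then every nonempty subset of $A$ is isomorphic to a
maximal order-autonomous subset of $P$.
\end{lem}

{\bf Proof.}
By induction, it suffices to consider $A\setminus\{a\}$ for $|A|\geq2$.
Suppose this set is not isomorphic to a maximal order-autonomous subset
of $P$. By part \ref{fauton} of Lemma \ref{facts}, $P$ and $Q$ have the
same multiset of types of maximal order-autonomous subsets. Let $N$ be
its size. The card $P\setminus\{a\}$ is connected and coconnected, and
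its canonical decomposition has $N$ members. In particular, it is not a
union of $N-1$ order-autonomous proper subsets. Therefore, for an
isomorphism $\Psi:P\setminus\{a\}\to Q\setminus\{a'\}$, the point $a'$
lies in a maximal order-autonomous subset $A'$ of $Q$ with $|A'|\geq2$.

Comparing the canonical decompositions of the cards gives $A\cong A'$ and
$A\setminus\{a\}\cong A'\setminus\{a'\}$. The latter type occurs only
once in each decomposition, so $\Psi$ maps $A\setminus\{a\}$ onto
$A'\setminus\{a'\}$. Combining $\Psi|_{P\setminus A}$ with an isomorphism
from $A$ to $A'$ gives $P\cong Q$, a contradiction.
\qed

\begin{lem}
\label{forests}
If $A$ and $B$ contain no copy of $V$ and $G(A)\cong G(B)$, then
$A\cong B$. The same holds with $\Lambda$ in place of $V$.
\end{lem}

{\bf Proof.}
We use induction on $|A|$, and we can assume that $A$ and $B$ are
connected. Every point is below exactly one maximal point, and comparable
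points are below the same one. Hence $A$ and $B$ have largest elements.
Any two vertices that are adjacent to all other vertices are exchanged by
a graph automorphism. So removing the largest elements leaves isomorphic
comparability graphs, and the induction hypothesis applies. The second
claim is dual to the first.
\qed

\vspace{.1in}

{\bf Proof of Theorem \ref{graphs}.}
Assume that alternative \ref{graphs1} fails. By Lemma \ref{closed} and
part \ref{fauton} of Lemma \ref{facts}, one of $V,\Lambda$ is contained
in no maximal order-autonomous subset of $P$ or of $Q$. The graphs $G(P)$
and $G(Q)$ have equal decks, so they are isomorphic.

Let $\Phi:G(P)\to G(Q)$ be any isomorphism, and let $\varphi$ be as in
Lemma \ref{gallai}. By Lemma \ref{forests}, $P_t\cong Q_{\varphi(t)}$ for
all $t$. Because $P\not\cong Q$, the map $\varphi$ is a dual isomorphism.
This proves the first part of alternative \ref{graphs2}.

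Now suppose, for a contradiction, that $P$ has an ideal gap, with $k$ as
in the definition. By part \ref{fideal} of Lemma \ref{facts}, $Q$ has the
same gap. Let $U\subset P$ and $U'\subset Q$ consist of the points whose
ideals have at most $k$ elements. These are nonempty proper down-sets.
All other ideals have at least $k+2$ elements. So a point of a card
belongs to $U$, or to $U'$, iff its ideal on the card has at most $k$
elements. Hence every matching preserves the coloring by membership in
$U$ and $U'$.

Add a point $z$ above $U$, respectively $U'$, and add $|P|+1$ leaves
below $z$. By Lemma \ref{markers}, the comparability graphs of the
extensions are isomorphic. In both graphs, $z$ is the only vertex of
degree greater than $|P|$, and the new leaves are its only neighbors of
degree $1$. Therefore we can choose $\Phi$ so that $\Phi[U]=U'$.

{\em Claim. There are $p\in U$ and $q\in P\setminus U$ with $p<q$ that
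lie in different sets $P_t$.}
By connectedness, there are $p\in U$ and $q\notin U$ with $p<q$. If both
lie in $P_t$, choose an index $u\not=t$ that is comparable to $t$. For
$u>t$, replace $q$ with a point of $P_u$. For $u<t$, replace $p$ with a
point of $P_u$. This proves the {\em Claim}.

The points $\Phi(p)\in U'$ and $\Phi(q)\notin U'$ are comparable, so
$\Phi(p)<\Phi(q)$. This contradicts that $\varphi$ is a dual isomorphism.
Thus $P$ has no ideal gap, and, by duality, neither does its dual.

For the last statement, suppose $(P,Q)$ is a counterexample and no point
of $P$ has exactly one lower cover. Then no order-autonomous subset is
isomorphic to $V$, because its maximal points would have exactly one
lower cover in $P$. Moreover, no ideal has exactly $2$ elements, so the
connected set $P$ has an ideal gap. Both alternatives fail.
\qed

\section{Theorem \ref{four}: Exchanges Within One Rank}
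\label{onerank}

In this section, $(P,Q)$ is a counterexample and $P$ is graded of height
$h\geq3$. We let $X_i$ be the set of the elements of rank $i$ in $P$, and
we set $w_i:=|X_i|$, $L_i:=X_0\cup\cdots\cup X_i$ and
$R_i:=X_i\cup\cdots\cup X_h$, with $L_{-1}=R_{h+1}=\emptyset$.
Proposition \ref{markedranks} gives the following.
\begin{quote}
$(*)$ If the same nonempty set of ranks is removed from $P$ and from $Q$,
then there is a rank-preserving isomorphism between the remaining sets.
\end{quote}

Fix $i\in\{0,\ldots,h\}$. By $(*)$, we can identify $L_{i-1}$ and
$R_{i+1}$ with the corresponding subsets of $Q$. The {\bf profile} of a
point of rank $i$ is the pair $(\alpha,\beta)$ consisting of its set of
lower covers and its set of upper covers. Let ${\cal P}$ and ${\cal Q}$
be the multisets of the profiles of rank $i$ in $P$ and in $Q$. The group
$\Gamma:=\Aut(L_{i-1})\times\Aut(R_{i+1})$ acts on such multisets. The
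members of the orbits of ${\cal P}$ and of ${\cal Q}$ are called
{\bf states}.

We regard a state as a bipartite multigraph in which the profile
$(\alpha,\beta)$ is an edge from the {\bf left vertex} $\alpha$ to the
{\bf right vertex} $\beta$. Its {\bf shape} is its isomorphism type with
the two sides fixed. Its {\bf left multiset} lists the left vertices with
their degrees as multiplicities, and its {\bf right multiset} is defined
similarly.

Take a variable $z_e$ for each possible profile $e$, let $z^{\cal S}$ be
the monomial of the multiset ${\cal S}$, and set
$$
F:=\sum_{\gamma\in\Gamma}\left(z^{\gamma{\cal P}}-z^{\gamma{\cal Q}}\right),
\qquad
D:=\sum_e\frac{\partial}{\partial z_e}.
$$

\begin{lem}
\label{states}
The following hold.
\begin{enumerate}
\item
\label{st1}
The orbits of ${\cal P}$ and ${\cal Q}$ are distinct, and $DF=0$. Every
edge of every state can be replaced with a different edge so that a state
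in the other orbit results. We call such a replacement a {\bf move}.
\item
\label{st2}
All states have the same shape.
\item
\label{st3}
Let $0<i<h$. The left multisets of the states form one
$\Aut(L_{i-1})$-orbit, and the right multisets form one
$\Aut(R_{i+1})$-orbit. Moreover, some state other than ${\cal P}$ has the
same left multiset and the same right multiset as ${\cal P}$.
\end{enumerate}
\end{lem}

{\bf Proof.}
An order is determined by its covers, so equal orbits would give
$P\cong Q$. For $x\in X_i$, the map $\Psi_x$ from Proposition
\ref{markedranks} induces an element of $\Gamma$ that takes ${\cal P}$
without the profile of $x$ to ${\cal Q}$ without the profile of $x'$.
This provides the moves, and summation over $x$ and $\gamma$ gives
$DF=0$.

Because $h\geq3$, part \ref{st2} follows from $(*)$ for the ranks $i-1$,
$i$ and $i+1$. For part \ref{st3}, apply $(*)$ to $L_i$ and to $R_i$. It
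follows that some $\gamma{\cal Q}$ has the same left and right multisets
as ${\cal P}$.
\qed

\vspace{.1in}

Part \ref{st2} restricts the moves. If a move changes an end of an edge,
and this end had degree $k$, then the new end had degree $k-1$. Here
degree $0$ means that the vertex is new. In the same way, an edge of
multiplicity $k$ can only be moved onto an edge of multiplicity $k-1$. We
call these observations the {\bf degree rule}.

The next lemma is the counting argument of \cite{Lovasz,NW} in polynomial
form.

\begin{lem}
\label{translate}
Let $E$ be a polynomial with $DE=0$ and let $S$ be a set of profiles. Let
$E_S$ arise from $E$ by setting $z_e=0$ for all $e\notin S$. Then setting
$z_e=y$ for all $e\notin S$ turns $E$ into
$E_S\left((z_e-y)_{e\in S}\right)$. In particular, if $E$ is nonzero,
multilinear and homogeneous of degree $k$, then it has at least $2^k$
monomials.
\end{lem}

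{\bf Proof.}
Because $DE=0$, subtracting $y$ from all variables does not change $E$.
This proves the first claim. For the second, let $S$ index the variables
of one monomial of $E$. The substitution gives a nonzero multiple of
$\prod_{e\in S}(z_e-y)$, and it cannot increase the number of monomials.
\qed

\begin{lem}
\label{cube}
Assume that ${\cal P}$ has no multiple edges, that the left vertex
$\alpha$ has degree $k\geq2$, and that no left vertex has degree $k-1$.
Then at least $2^k$ states consist of the edges of ${\cal P}$ that are
not at $\alpha$ together with $k$ edges at $\alpha$. These states have
distinct right multisets.
\end{lem}

{\bf Proof.}
Take the terms of $F$ that belong to these states, and divide them by the
variables of the fixed edges. Call the result $E$. By the degree rule, if
an edge at $\alpha$ is removed from one of these states, then every way
to complete the remainder to a state uses an edge at $\alpha$. So every
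coefficient of $DE$ is zero or a coefficient of $DF$, and $DE=0$. Now use
Lemma \ref{translate}. The last claim is clear.
\qed

\begin{define}
Let $f_i$ be the product of the factorials of the left degrees of
${\cal P}$, let $g_i$ be the corresponding product for the right degrees,
and let $m_i$ be the corresponding product for the edge multiplicities.
Let $a_i$ be the size of the $\Aut(L_{i-1})$-orbit of the left multiset
of ${\cal P}$, and let $b_i$ be the size of the $\Aut(R_{i+1})$-orbit of
its right multiset. Set
$$\rho_i:=\frac{f_ig_i}{a_ib_im_i^2}.$$
A rank of a graded ordered set is called {\bf lean} iff it has at most
$4$ elements, or no two of its elements have the same set of lower covers
or the same set of upper covers.
\end{define}

\begin{prop}
\label{local}
If $0<i<h$ and rank $i$ is lean, then $\rho_i\leq\frac23$. Equality is
possible only if $f_i\geq4$ or $a_i\geq9$.
\end{prop}

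{\bf Proof.}
We drop the index $i$. Every move changes the left or the right multiset,
so $ab\geq2$. If $f=g=1$, then $\rho\leq\frac12$. Hence we can assume
that ${\cal P}$ has at most $4$ edges.

Write $a=\sigma\delta$, where $\sigma$ is the number of distinct
underlying sets, or {\bf supports}, of the left multisets of the states,
and $\delta$ is the number of these multisets with a given support.
Similarly, write $b=\sigma'\delta'$. If a move changes a left end of
degree at least $2$, then $\delta\geq2$. If it changes a left end of
degree $1$, then it removes this vertex from the support and keeps the
others. If $k$ vertices of one support can each be removed in this way,
then $\sigma\geq k+1$. The same holds on the right.

Call a shape {\bf forced} iff there is only one multigraph of this shape
on given vertices with given degrees. By parts \ref{st2} and \ref{st3} of
Lemma \ref{states}, the shape of ${\cal P}$ is not forced. In particular,
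neither side consists of a single vertex.

{\em Case 1: There is a multiple edge.}
By the degree rule, the multiplicities are $2,1$ or $2,1,1$. With
multiplicities $2,1$, every shape is forced. So there are a double edge
$e$ and two single edges, and $m=2$. A move takes one copy of $e$ onto a
single edge $e'$. Hence the underlying simple graph has a side-preserving
automorphism that takes $e$ to $e'$, which excludes the path with three
edges. If the three edges are disjoint, then $f=g=2$ and
$\rho\leq\frac12$.

Up to exchanging the sides, the remaining possibility is that
$e=(\alpha,\beta_1)$ and $e'=(\alpha,\beta_2)$, with a disjoint third
edge $(\alpha',\beta_3)$. Then $\rho=3/(ab)$. Moving $e$ shows
$\delta'\geq2$. A move of $e'$ must keep $\alpha$, so it removes
$\beta_2$. Moving the third edge shows $a\geq2$ or $\sigma'\geq3$. Thus
$ab\geq6$ and $\rho\leq\frac12$.

{\em Case 2: There are no multiple edges.}
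We describe shapes by their left and right degrees. The stars are forced,
and so are $(2,1;2,1)$, $(2,2;2,2)$ and $(3,1;2,1,1)$. The shape
$(2,1,1;2,1,1)$ in which the vertices of degree $2$ are not adjacent is
forced, too. Up to exchanging the sides, the following cases remain.

{\em Case 2.1: $(2,1;1,1,1)$ or $(2,1,1;1,1,1,1)$.}
Here $fg=2$. If $a=1$, then every move changes a right end, so $b\geq4$.
If $b=1$, then every move changes a left end, so $\sigma,\delta\geq2$. In
all cases, $ab\geq4$ and $\rho\leq\frac12$.

{\em Case 2.2: $(2,2;1,1,1,1)$.}
Here $fg=4$. Lemma \ref{cube} gives $4$ right multisets for each of the
two left vertices. A multiset in both families contains all four right
vertices of ${\cal P}$. So $b\geq7$ and $\rho\leq\frac47$.

{\em Case 2.3: $(3,1;1,1,1,1)$.}
Here $f=6$ and $g=1$. Let $(\alpha',\beta')$ be the isolated edge. Lemma
\ref{cube} gives $8$ right multisets that contain $\beta'$. Moving the
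isolated edge shows $a\geq2$ or gives a right multiset without $\beta'$.
So $ab\geq16$ or $b\geq9$, and $\rho\leq\frac23$.

{\em Case 2.4: $(2,2;2,1,1)$.}
Here $f=4$ and $g=2$. The edges are $(\alpha_1,\beta_1)$,
$(\alpha_1,\beta_0)$, $(\alpha_2,\beta_0)$ and $(\alpha_2,\beta_2)$. No
move changes a left end. So $(\alpha_1,\beta_0)$ moves to
$(\alpha_1,\beta_2)$, and $(\alpha_2,\beta_0)$ moves to
$(\alpha_2,\beta_1)$. Thus $\delta'=3$. Each $\beta_j$ has degree $1$ in
one of these three states, and a further move removes it. Hence
$\sigma'\geq4$, $b\geq12$ and $\rho\leq\frac23$.

{\em Case 2.5: $(2,1,1;2,1,1)$ with the vertices of degree $2$ adjacent.}
Here $fg=4$. The edges are $e_1=(\alpha_0,\beta_0)$,
$e_2=(\alpha_0,\beta_1)$, $e_3=(\alpha_1,\beta_0)$ and
$e_4=(\alpha_2,\beta_2)$. A move of $e_4$ removes $\alpha_2$ or
$\beta_2$, so $\sigma\sigma'\geq2$. If $\delta,\delta'\geq2$, then
$ab\geq8$. By symmetry, we can now assume $\delta'=1$. Then $e_1$ moves
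to $(\alpha_2,\beta_0)$, so $\delta\geq2$, and a move of $e_3$ removes
$\alpha_1$. Together with the move of $e_4$, this gives $\sigma\geq2$ and
$\sigma\sigma'\geq3$. If a move of $e_2$ removes $\beta_1$, then
$\sigma'\geq2$ and $ab\geq8$. Otherwise, to preserve the shape, $e_2$
moves to $(\alpha_1,\beta_1)$, so $\delta=3$ and $ab\geq9$. Hence
$\rho\leq\frac12$.

Equality is possible only in Cases 2.3 and 2.4. As listed, they have
$f\geq4$. With the sides exchanged, equality requires $a\geq9$.
\qed

\section{Theorem \ref{four}: Counting Automorphisms}
\label{counting}

We keep the notation of Section \ref{onerank}. The restriction map from
$\Aut(L_i)$ to $\Aut(L_{i-1})$ has a kernel of order $f_i$, and its image
is the stabilizer of the left multiset of ${\cal P}$. Together with the
dual statement, this gives
\begin{equation}
\label{sweep}
|\Aut(L_i)|=\frac{f_i}{a_i}\,|\Aut(L_{i-1})|,
\qquad
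|\Aut(R_i)|=\frac{g_i}{b_i}\,|\Aut(R_{i+1})|.
\end{equation}
So points with equal sets of covers create automorphisms, whereas moves
use them up. Proposition \ref{local} says that a lean rank uses up more
than it creates. A first consequence holds for all widths.

\begin{theorem}
\label{window}
Let $P$ be a graded ordered set with at least $4$ elements, with $w_j$
elements of rank $j$. Let $s<t$ be ranks such that all ranks strictly
between them are lean and $\left(\frac32\right)^{t-s-1}>w_s!\,w_t!$. Then
$P$ is reconstructible. In particular, $P$ is reconstructible if it has
$18$ consecutive ranks with at most $4$ elements each.
\end{theorem}

{\bf Proof.}
Suppose $(P,Q)$ is a counterexample. Because $P$ is coconnected, every
rank has at least $2$ elements. Hence $t-s\geq5$, and Section
\ref{onerank} applies.

The automorphisms of $L_s$ that fix $X_s$ pointwise form a subgroup of
index at most $w_s!$, and they extend to $L_{t-1}$ by the identity.
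Independently, we can permute points with equal profiles in each rank
between $s$ and $t$. With all products taken over $s<i<t$, we obtain
$|\Aut(L_{t-1})|\geq\frac{|\Aut(L_s)|}{w_s!}\prod m_i$. By (\ref{sweep}),
$\prod\frac{f_i}{a_im_i}\geq\frac1{w_s!}$. Dually,
$\prod\frac{g_i}{b_im_i}\geq\frac1{w_t!}$. Proposition \ref{local} now
gives
$$
\left(\frac23\right)^{t-s-1}\geq\prod\rho_i\geq\frac1{w_s!\,w_t!},
$$
a contradiction. For the last claim, note that
$\left(\frac32\right)^{16}>576$.
\qed

\vspace{.1in}

To dispose of the small heights, we must also control the lowest and the
highest rank.

\begin{lem}
\label{ends}
Let $(P,Q)$ be a counterexample in which $P$ is graded of height
$h\geq3$. If $w_0,w_1\leq4$ and $|\Aut(P)|\leq|\Aut(Q)|$, then
$\rho_0\rho_1<1$.
\end{lem}

{\bf Proof.}
Consider the states for rank $0$. They are multisets of subsets of $X_1$,
whose members we still call edges. Let $N$ be the number of states. By
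(\ref{sweep}), the orbit of ${\cal P}$ has
$b_0=m_0|\Aut(R_1)|/|\Aut(P)|$ members. The same formula holds for $Q$,
with the same $m_0$. Hence $b_0\geq N/2$.

Let $\Omega$ be the permutation group that $\Aut(L_1)$ induces on $X_1$.
It is the stabilizer of ${\cal P}$ in the symmetric group of $X_1$. By
$(*)$, all states lie in one orbit of this symmetric group, so
$N|\Omega|\leq24$. We also have $f_1\leq|\Omega|$ and
$m_0|\Omega|=|\Aut(L_1)|=w_0!f_1/a_1$. Therefore
$$
\rho_0=\frac{w_0!}{m_0b_0},
\qquad
\rho_0\rho_1=\frac{|\Omega|\,g_1}{b_0b_1m_1^2}.
$$
The shape for rank $1$ has at least two right vertices, so $g_1\leq6$. If
$N\geq13$, then $|\Omega|=1$ and $b_0\geq7$, and we are done. Thus we can
assume $N\leq12$.

{\em Case 1: ${\cal P}$ has no multiple edges.}
By Lemma \ref{translate}, $N\geq2^{w_0}$, so $w_0\leq3$. For $w_0\leq2$,
we get $\rho_0\leq1$, and Proposition \ref{local} finishes the proof. For
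$w_0=3$, we get $\rho_0\leq\frac32$. Moreover, $f_1\leq|\Omega|\leq3$ and
$a_1\leq3!$, so $\rho_1<\frac23$ by Proposition \ref{local}.

By the degree rule, only two cases remain.

{\em Case 2: The multiplicities are $2,1$.}
Every pair of edges that supports a state supports two states, one for
each choice of the double edge. Moving the single edge in each of them
gives two more such pairs. So $N\geq6$, $\rho_0\leq1$ and
$\rho_0\rho_1\leq\frac23$.

{\em Case 3: The multiplicities are $2,1,1$.}
We show that this contradicts $N\leq12$. Let $p$ be the double edge of
${\cal P}$, let $q$ be an edge onto which it moves, and let $r$ be the
third edge. Use the same letters for their variables. By Lemma
\ref{translate}, substituting $y$ for all other variables turns $F$ into
$$
(p-y)(q-y)(r-y)\bigl(c_p(p-y)+c_q(q-y)+c_r(r-y)\bigr),
$$
where $c_p>0>c_q$. Each nonzero $c_u$ contributes $4$ monomials that
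contain $u^2$. For $S\subseteq\{p,q,r\}$, the coefficient of
$y^{4-|S|}\prod_{u\in S}u$ is
$\pm\left(c_p+c_q+c_r+\sum_{u\in S}c_u\right)$. Because $c_p\not=0$, at
least $4$ of these $8$ coefficients are nonzero. Hence $N\leq12$ forces
$N=12$ and $c_r=0$. It also forces two of the numbers $c_p+c_q$,
$2c_p+c_q$, $c_p+2c_q$, $2c_p+2c_q$ to vanish, so $c_q=-c_p$.

The polynomial is now $c_p(p-y)(q-y)(p-q)(r-y)$, and its $12$ monomials
correspond bijectively to the states. The orbit of ${\cal P}$ corresponds
to the monomials with positive coefficients, which are
$$
p^2qr,\quad q^2yr,\quad py^2r,\quad pq^2y,\quad p^2y^2,\quad qy^3.
$$
So, of the $6$ states in this orbit, $4$ contain $p$ and $3$ contain $r$.

Let $\Omega'$ be the group that $\Aut(R_1)$ induces on $X_1$. Assume that
the $\Omega'$-orbit $O$ of a subset $u\subseteq X_1$ contains $j$ of the
sets $p,q,r$. By double counting, $u$ occurs in $6j/|O|$ of the $6$
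states. For $u=p$, this gives $j=2$ and $|O|=3$. The set $r$ occurs in a
different number of states, so it is not in this orbit. For $u=r$, we
thus have $j=1$ and $|O|=2$.

Because of the orbit of size $3$, the group $\Omega'$ contains a
$3$-cycle. Because the orbit of $r$ has size $2$, the $3$-cycle fixes
$r$, and $r\notin\{\emptyset,X_1\}$. So $w_1=4$, and $r$ or its
complement consists of the fixed point of the $3$-cycle. But the orbit of
this point has size $1$ or $4$, a contradiction.
\qed

\vspace{.1in}

{\bf Proof of Theorem \ref{four}.}
Suppose $(P,Q)$ is a counterexample. By Lemma \ref{recog}, $Q$ satisfies
the hypotheses, too, so we can assume $|\Aut(P)|\leq|\Aut(Q)|$. If
$h\leq2$, then $|P|\leq12$, which contradicts part \ref{fsmall} of Lemma
\ref{facts}. So $h\geq3$. By (\ref{sweep}),
$$
\prod_{i=0}^h\frac{f_i}{a_i}=|\Aut(P)|=\prod_{i=0}^h\frac{g_i}{b_i}.
$$
Permuting points with equal profiles shows that
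$|\Aut(P)|\geq\prod_{i=0}^hm_i$. Hence $\prod_{i=0}^h\rho_i\geq1$.
However, Lemma \ref{ends} and its dual give $\rho_0\rho_1<1$ and
$\rho_{h-1}\rho_h<1$, and Proposition \ref{local} gives $\rho_i<1$ for
$1<i<h-1$. This is a contradiction.
\qed

\section{Conclusion}

By Theorem \ref{heightone}, height $1$ is more than a test case: A
solution there settles the graded ordered sets of all heights. By Theorem
\ref{graphs}, a nonreconstructible core would refute the Kelly--Ulam
Conjecture. The proof even produces a nonreconstructible comparability
graph with at most $2n+2$ vertices from such a core with $n$ points.

For a complete reduction to graphs, the two alternatives in Theorem
\ref{graphs} remain to be excluded. Both require irreducible points. The
obstacle is that, when the only lower cover of a point is removed, the
card need not show where this point was located. Section \ref{marked}
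overcomes this for graded sets, but we do not know how to overcome it in
general.

The examples in \cite{Schmany} have equal decks at arbitrarily many ranks
with two elements. So the cards from scattered small ranks do not suffice
for reconstruction, whereas, by Theorem \ref{window}, a long enough
stretch of consecutive small ranks does guarantee it for graded sets. Our
estimates for $\rho_i$ do not extend to five elements per rank. That
case, and width $4$ without a grading, are natural next targets.

\end{document}
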